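\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill\mbox{$\diamond$}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oc}{\overline{c}}
\newcommand{\uc}{\underline{c}}

\begin{document}
\title{Sharp regularity of the law for equations with jumps and state-dependent intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal rate of regularization for the jump equations with state-dependent intensity studied by Bally and Cl\'ement. If $\theta$ is their non degeneracy index, the transition density in dimension $d$ is of class $C^n$ in both variables as soon as $2\theta t>n+d$. This threshold is exact, and no balance condition is needed. We also treat arbitrary intensity measures under a modified Hartman--Wintner condition, and we show that the unmodified condition does not imply the existence of a density.

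\textbf{MSC}. Primary: 60H10, Secondary: 60J35, 60G51.

\textbf{Key words}: Equations with jumps, Smooth densities, Littlewood--Paley decomposition, Hartman--Wintner condition.
\end{abstract}

\section{Introduction}
We first prove an abstract smoothing criterion, and then apply it to the law of the Markov process $X$ in $\R^d$ with generator
\begin{equation}\label{L}
Lf(x)=\langle g(x),\nabla f(x)\rangle+\int_Z\big(f(x+c(z,x))-f(x)\big)\gamma(z,x)\mu(dz).
\end{equation}
The jumps have finite variation. Since their rate $\gamma$ depends on the position, there is in general no differentiable stochastic flow, and the calculi of [B.G.J] and [P] do not apply.

Bally and Cl\'ement [B.C] consider $Z=\R^d$, with data that are smooth in $z$. They take lower bounds $\uc(z)$ for the singular values of $\nabla_zc$ and $\underline\gamma(z)$ for $\gamma$, and they measure the noise by
$$\theta=\liminf_{a\to\infty}\frac1{\ln a}\int_{\{\uc^2\ge1/a\}}\underline\gamma\,d\mu .$$
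When $\gamma$ depends weakly on $x$, their Theorem 4 gives a $C^n$ density for $t>4d(3n+3d-1)/\theta$. When the dependence is strong, they truncate the jumps and balance the truncation error against the growth of the Malliavin weights. This requires polynomial bounds on $\mu$ and on the tails of $c$, and the exponents in these bounds limit the regularity obtained, even if $\theta=\infty$. Bally and Caramellino [B.Ca, Section 3.3] combine the same truncation with an interpolation criterion and also obtain regularity in the starting point. For $d=1$ and $\gamma=\gamma(x)$, Fournier [F.2] avoids this balance by propagating the regularity created by one jump; in his example with exponentially small jumps, the Fourier transform is shown to decay with any exponent below $\theta t$. For symmetric kernels of logarithmic order, [P.L.Q.R] proves a gradual gain of integrability, and a gain of derivatives in the translation invariant case.

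Our main result, Theorem \ref{main}, gives under hypotheses weaker than those of [B.C]
$$|E e^{i\langle\xi,X_t\rangle}|\le C|\xi|^{-s}\quad\text{for all }s<2\theta t,\qquad
p_t\in C_b^n(\R^d\times\R^d)\quad\text{for }t>\frac{n+d}{2\theta}.$$
A density exists for every $t>0$, and it is $C^\infty$ whenever $\theta=\infty$. The distinction between weak and strong dependence disappears, and so do the balance conditions. The exponent and the time threshold are optimal for all $d$, $n$ and $\theta$.

One may then hope for a condition on the symbol of $L$ alone, with no regularity in $z$, as in the theorem of Hartman and Wintner [H.W] for L\'evy processes. The literal analogue is false (Example 4). We prove that it becomes true, with the sharp constant, if the plane waves in the definition of the symbol may be slowly modulated. This covers purely atomic measures $\mu$. We do not treat jumps of infinite variation.

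Here is the idea. The operator $L$ has order at most one, so its commutator with a Littlewood--Paley block is bounded. If $L$ damps functions of frequency $\lambda$ at the rate $a\ln\lambda$, then the semigroup gains $at$ derivatives in time $t$. The damping rate is, up to a bounded term, an integral of nonnegative contributions of the jumps. We may therefore discard any jumps we like and replace $\gamma$ by a lower bound that does not depend on $x$. No truncation error appears.

Several tools are borrowed. The combination of commutator bounds with a frequency localized maximum principle or energy estimate is known for stable-like operators, see [W.Z], [L.Z], [C.Z.Z]; Littlewood--Paley methods for kernels of low order are developed in [H.Z]. Propagation of regularity for (\ref{L}) appears in [F.2] and [B.G.R]. The iteration of $T^*T$ for an averaging operator $T$ comes from the theory of Radon transforms, see [C.N.S.W].

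Section 2 contains the criterion. Section 3 contains the main results, Proposition \ref{est} and Theorem \ref{main}, and the examples. Section 4 proves the estimate on averaging operators which yields the constant $2\theta$.

\section{A smoothing criterion}
\subsection{Notations--frequency blocks}
Let $(Z,\mu)$ be a $\sigma$-finite measure space. The functions $g:\R^d\to\R^d$, $c:Z\times\R^d\to\R^d$ and $\gamma:Z\times\R^d\to\R_+$ are measurable, and smooth in $x$. We put $\phi_z(x)=x+c(z,x)$. The following assumptions are in force everywhere, except in Example 5.

\medskip
\textbf{H0.} There is a bounded $\oc\in L^1(\mu)$ such that, for every multi-index $\alpha$ (including $\alpha=0$),
$$|\partial^\alpha g(x)|+|\partial_x^\alpha\gamma(z,x)|\le C_\alpha,\qquad|\partial_x^\alpha c(z,x)|\le C_\alpha\oc(z).$$

\textbf{H1.} The matrix $I+\nabla_xc(z,x)$ is invertible, and its inverse is bounded uniformly in $(z,x)$.

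\medskip
Let $N$ be a Poisson measure on $\R_+\times Z\times\R_+$ with intensity $ds\,\mu(dz)\,du$. The coefficients of
$$X_t^x=x+\int_0^t\!\!\int_{Z\times\R_+}c(z,X^x_{s-})1_{\{u<\gamma(z,X^x_{s-})\}}N(ds,dz,du)+\int_0^tg(X_s^x)ds$$
are Lipschitz in the $L^1$ sense, so this equation has a unique solution (see [F.1]). It satisfies $E|X_t^x-x|\le Ct$. We set $P_tf(x)=Ef(X_t^x)$.

Test functions are complex valued. We write $\|\cdot\|_{k,p}$ for the norm of $W^{k,p}(\R^d)$ and $\W=\bigcap_kW^{k,2}$. Elements of $\W$ vanish at infinity and belong to $W^{k,p}$ for all $k$ and all $p\in[2,\infty]$. The spectrum of a function is the support of its Fourier transform, and $\chi(D)$ is the Fourier multiplier with symbol $\chi$.

Fix a smooth radial function $\varphi_0$, nonincreasing in $|\xi|$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\varphi(\xi)=\varphi_0(\xi)-\varphi_0(2\xi)$, $\Delta_0=\varphi_0(D)$ and $\Delta_j=\varphi(2^{-j}D)$ for $j\ge1$. Let $\omega_j$ be the convolution kernel of $\Delta_j$. The spectrum of $\Delta_jf$ lies in $A_j$, where $A_0=\{|\xi|\le2\}$ and $A_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$. For $u$ with spectrum in $A_j$ and $1/p+1/p'=1$, Bernstein's inequalities read
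\begin{gather*}
\|u\|_{k,p}\asymp2^{jk}\|u\|_p,\qquad\|u\|_\infty\le C2^{jd/p}\|u\|_p,\\
|\langle u,f\rangle|\le C2^{-jk}\|u\|_p\|f\|_{k,p'}.
\end{gather*}
The H\"older--Zygmund norms are $\|f\|_{\mathcal C^r}=\sup_j2^{jr}\|\Delta_jf\|_\infty$, $r\in\R$.

\medskip
\textbf{The dissipation.} For $u\in\W$ and $p\in[2,\infty]$ we define
$$\D_p(u)=-\lim_{\tau\downarrow0}\frac{\|u+\tau Lu\|_p-\|u\|_p}{\tau}.$$
Lemma \ref{map} below gives $Lu\in\W$, and the limit exists by convexity. If $u(t)\in\W$ is a $C^1$ curve in $L^p$ with $u'=Lu+R$, then $\|u(t)\|_p$ is locally Lipschitz and
\begin{equation}\label{der}
\frac{d^+}{dt}\|u\|_p\le-\D_p(u)+\|R\|_p .
\end{equation}

\subsection{Commutators and dissipation}
We denote by $L^*$ the formal adjoint of $L$.

\begin{lem}\label{map}
For $k\ge0$ and $1\le p\le\infty$, the operators $L$, $L^*$, $[\partial_i,L]$ and $[\partial_i,L^*]$ are bounded from $W^{k+1,p}$ to $W^{k,p}$.
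\end{lem}
\begin{pf}
Write $b=O(\oc)$ if $|\partial_x^\alpha b(z,x)|\le C_\alpha\oc(z)$ for all $\alpha$. By H1 and Hadamard's global inverse theorem, $\phi_z$ is a diffeomorphism of $\R^d$. The derivatives of positive order of $\phi_z^{\pm1}$ are bounded uniformly in $z$, and $\phi_z^{-1}-\mathrm{id}=-c(z,\phi_z^{-1})=O(\oc)$. So for $\phi=\phi_z^{\pm1}$, composition with $\phi$ is uniformly bounded on $W^{k,p}$. Moreover
\begin{equation}\label{comp}
\|f\circ\phi-f\|_{k,p}\le C\oc(z)\|f\|_{k+1,p}.
\end{equation}
Only small values of $\oc(z)$ need an argument. For these, the maps $\mathrm{id}+s(\phi-\mathrm{id})$, $0\le s\le1$, are diffeomorphisms with Jacobian at least $1/2$, and Taylor's formula gives the case $k=0$. The general case follows, because $\partial^\alpha(f\circ\phi)-(\partial^\alpha f)\circ\phi$ is a combination of the $(\partial^\beta f)\circ\phi$, $|\beta|\le|\alpha|$, with coefficients $O(\oc)$.

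Both $Lf$ and $L^*f$ have the form
$$\pm\langle g,\nabla f\rangle+b_0f+\int_Z\big[\gamma\,(f\circ\phi-f)+b\,f\circ\phi\big]d\mu,\qquad b_0\in C_b^\infty,\quad b=O(\oc).$$
For $L^*$ we take $\phi=\phi_z^{-1}$, $b_0=-\operatorname{div}g$ and $b=\gamma(z,\phi)|\det\nabla\phi|-\gamma$. The commutator with $\partial_i$ is obtained by differentiating $g,b_0,\gamma,b$ in this expression and adding
$$\int_Z(\gamma+b)\langle\partial_i(\phi-\mathrm{id}),(\nabla f)\circ\phi\rangle d\mu .$$
We conclude by (\ref{comp}) and the integrability of $\oc$.
\end{pf}

\begin{lem}\label{comm}
Let $\chi$ be smooth and supported in $\{1/2\le|\xi|\le2\}$. Put $\Lambda_0=\Delta_0$ and $\Lambda_j=\chi(2^{-j}D)$ for $j\ge1$. For all $M$, $p\in[2,\infty]$ and $u\in\W$,
$$\|[\Lambda_j,L]\Delta_iu\|_p\le C_M2^{-M|i-j|}\|\Delta_iu\|_p .$$
\end{lem}
\begin{pf}
Let $\tau_hf=f(\cdot+h)$. We have
$$[\tau_h,L]=\int_0^1\tau_{sh}[\langle h,\nabla\rangle,L]\tau_{(1-s)h}\,ds,$$
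so $\|[\tau_h,L]f\|_{k,p}\le C|h|\|f\|_{k+1,p}$ by Lemma \ref{map}. Integration against the kernel of $\Lambda_j$ gives
\begin{equation}\label{c1}
\|[\Lambda_j,L]f\|_{k,p}\le C2^{-j}\|f\|_{k+1,p}.
\end{equation}
The same bound holds for $[L^*,\Lambda_j^*]$, with the exponent $p'$.

Put $v=[\Lambda_j,L]\Delta_iu$. If $|i-j|\le2$, we use (\ref{c1}) with $k=0$. Otherwise $\Lambda_j\Delta_i=0$, so $v$ has spectrum in $A_j$. If $j>i+2$, then
$$\|v\|_p\le C2^{-jk}\|v\|_{k,p}\le C2^{(i-j)(k+1)}\|\Delta_iu\|_p .$$
If $i>j+2$, take $f\in C_c^\infty$ and $\tilde f=\varphi_0(2^{-j-1}D)f$. Then
$$|\langle v,f\rangle|=|\langle v,\tilde f\rangle|=|\langle\Delta_iu,[L^*,\Lambda_j^*]\tilde f\rangle|\le C2^{-ik}\|\Delta_iu\|_p\,2^{jk}\|f\|_{p'} .$$
Since $k$ is arbitrary, the lemma follows.
\end{pf}

For $2\le p<\infty$ and $a,b\in\mathbb C$, Young's inequality shows that
$$H_p(a,b):=\Big(1-\frac1p\Big)|a|^p+\frac1p|b|^p-|a|^{p-2}\re(\bar ab)\ge0 .$$

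\begin{lem}\label{diss}
Let $u\in\W$ with $\|u\|_p=1$.

i) If $2\le p<\infty$, then
$$\D_p(u)\ge\int_{\R^d}\int_ZH_p\big(u(x),u(\phi_z(x))\big)\gamma(z,x)\mu(dz)dx-C .$$

ii) If $p=\infty$, there is a point $x$ with $|u(x)|=1$ and
$$\D_\infty(u)\ge\int_Z\Big(1-\re\frac{u(\phi_z(x))}{u(x)}\Big)\gamma(z,x)\mu(dz).$$
In particular $\D_p(u)\ge-C$ in both cases.
\end{lem}
\begin{pf}
i) We have $\D_p(u)=-\int|u|^{p-2}\re(\bar uLu)dx$, and pointwise
$$-|u|^{p-2}\re(\bar uLu)=\int_ZH_p(u,u\circ\phi_z)\gamma\,d\mu-\frac1pL(|u|^p).$$
Now $\int L(|u|^p)dx=\int|u|^pL^*1\,dx$, and $L^*1$ is bounded.

ii) Let $x_\tau$ maximize $|u+\tau Lu|$. Since $u$ vanishes at infinity and $Lu$ is bounded, $x_\tau$ converges to a maximum point $x$ of $|u|$ along some sequence $\tau\downarrow0$. From
$$\|u+\tau Lu\|_\infty^2\le1+2\tau\re(\bar uLu)(x_\tau)+O(\tau^2)$$
we get $\D_\infty(u)\ge-\re(\bar uLu)(x)$. The drift does not contribute, since $\nabla|u|^2(x)=0$.
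\end{pf}

\begin{lem}\label{prop}
For $f\in\W$, the curve $t\mapsto P_tf$ is $C^1$ in every $W^{k,2}$, and $\partial_tP_tf=LP_tf$.
\end{lem}
\begin{pf}
Define $L_n$ by restricting $\mu$ to $\{\oc>1/n\}$, which has finite measure. On each $W^{k,2}$, $L_n$ is a bounded perturbation of the generator $\langle g,\nabla\rangle$ of a strongly continuous group. So $u_n'=L_nu_n$, $u_n(0)=f$, has a solution which is $C^1$ in every $W^{k,2}$. Lemmas \ref{map} and \ref{diss} hold for $L_n$ uniformly in $n$. In particular $[\partial^\alpha,L_n]$ is uniformly bounded from $W^{|\alpha|,2}$ to $L^2$. Applying (\ref{der}) to the $\partial^\alpha u_n$, we obtain $\|u_n(t)\|_{k,2}\le C_ke^{C_kt}\|f\|_{k,2}$.

By It\^o's formula,
$$P_tf-u_n(t)=\int_0^tP_s(L-L_n)u_n(t-s)\,ds .$$
On bounded time intervals the right side is uniformly $O(\int_{\{\oc\le1/n\}}\oc\,d\mu)$, and so tends to zero. Hence $P_tf$ satisfies the same Sobolev bounds, and by interpolation $u_n(t)\to P_tf$ in $W^{1,\infty}$. Passing to the limit gives $P_tf=f+\int_0^tLP_sf\,ds$. By Lemma \ref{map} the curve is locally Lipschitz in every $W^{k,2}$, and therefore $C^1$.
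\end{pf}

\subsection{Estimates for the semigroup}
The kernel of $\Delta_jP_t\Delta_k$ is
$$\pi^t_{j,k}(x,y)=\int\omega_j(x-x')\,E\,\omega_k(X_t^{x'}-y)\,dx' .$$
We say that $S(t,s)$ holds if for every $M$ there is $C_M$ such that
$$\sup_x\int|\pi^t_{j,k}(x,y)|dy\le C_M2^{-sk-M|j-k|}\qquad\text{for all }j,k\ge0 .$$

\begin{theo}\label{crit}
Let $p\in[2,\infty]$, $a>0$ and $0<\eta\le1/2$. Suppose that
\begin{equation}\label{log}
\D_p(u)\ge a\ln|\xi|\ \|u\|_p
\end{equation}
whenever $|\xi|$ is large enough and $u\in\W$ has spectrum in the ball $B(\xi,\eta|\xi|)$. Then, for every $t>0$, $S(t,s)$ holds with $s=(at-d/p)/(1+d/p)$.
\end{theo}
\begin{pf}
By a partition of unity, write $\varphi$ as a finite sum of smooth functions $\chi_\nu$, each supported in $\{1/2\le|\xi|\le2\}\cap B(\xi_\nu,\eta|\xi_\nu|)$ for some $\xi_\nu$. Put $\Lambda_{j,\nu}=\chi_\nu(2^{-j}D)$ for $j\ge1$, and $\Lambda_{0,\nu}=\Delta_0$. By (\ref{log}) for large $j$, and Lemma \ref{diss} for the other $j$,
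$$\D_p(\Lambda_{j,\nu}u)\ge(aj\ln2-C)\|\Lambda_{j,\nu}u\|_p,\qquad u\in\W .$$
Fix $r\in\R$, $T>0$ and $f\in C_c^\infty$. For $t\le T$ set
$$u(t)=P_t\Delta_kf,\qquad y_{j,\nu}(t)=2^{j(r+at)}\|\Lambda_{j,\nu}u(t)\|_p,\qquad Y=\sup_{j,\nu}y_{j,\nu}.$$
By Lemma \ref{prop}, $Y$ is bounded on $[0,T]$ and
$$(\Lambda_{j,\nu}u)'=L\Lambda_{j,\nu}u+\sum_i[\Lambda_{j,\nu},L]\Delta_iu .$$
We apply (\ref{der}) and Lemma \ref{comm} with $M>|r|+aT$. The dissipation cancels the derivative of the weight $2^{jat}$, and we are left with
$$\frac{d^+}{dt}y_{j,\nu}\le Cy_{j,\nu}+C\sum_i2^{(j-i)(r+at)-M|i-j|}\,Y\le CY .$$
Gronwall's lemma gives $Y(t)\le CY(0)\le C2^{kr}\|f\|_p$. By Bernstein's inequality,
$$\|\Delta_jP_t\Delta_kf\|_\infty\le C_r2^{-(at-d/p)j+r(k-j)}\|f\|_p .$$
Since $r$ is arbitrary, of either sign, we deduce that for every $M$
$$\sup_x\|\pi^t_{j,k}(x,\cdot)\|_{p'}\le B:=C_M2^{-(at-d/p)k-M|j-k|}.$$
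On the other hand, $E|X_t^{x'}-x'|\le Ct$ gives $\int|x-y||\pi^t_{j,k}(x,y)|dy\le C$, uniformly in $x,j,k$. Splitting the integral at $|x-y|=R$, we find
$$\|\pi^t_{j,k}(x,\cdot)\|_1\le C(R^{d/p}B+R^{-1}).$$
The choice $R=B^{-1/(1+d/p)}$ ends the proof.
\end{pf}

\section{Stochastic equations with jumps}
\subsection{Notations and hypotheses}
In addition to H0 and H1, we assume one of the following two hypotheses. Each of them defines a rate $\kappa\in(0,\infty]$.

\medskip
\textbf{Hypothesis R} (regular amplitudes). We have $Z=\R^m$, and:

i) $c$ is smooth in $(z,x)$, with bounded derivatives of all orders;

ii) $\gamma(z,x)\mu(dz)\ge w(z)dz$ for every $x$, where $w>0$ and $\ln w$ is uniformly continuous;

iii) there is a measurable $\uc\ge0$ with $\sum_{r=1}^m\langle\partial_{z_r}c(z,x),\xi\rangle^2\ge\uc^2(z)|\xi|^2$ for all $z,x,\xi$, and
$$\theta:=\liminf_{a\to\infty}\frac1{\ln a}\int_{\{\uc^2\ge1/a\}}w(z)dz>0 .$$
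In this case we put $\kappa=2\theta$.

\begin{rem}
Hypotheses 3.0--3.3 of [B.C] imply H0, H1 and R. Indeed, H1 follows from their 3.2.ii), because $(I+\nabla_xc)^{-1}=I-\nabla_xc\,(I+\nabla_xc)^{-1}$. They assume that $\mu=h\,dz$ and that $\ln h$ and $\ln\gamma$ are Lipschitz in $z$, uniformly in $x$. So we may take $w=h\inf_x\gamma(\cdot,x)$, and our $\theta$ is at least theirs. Their conditions 3.3.a, 3.3.b, A1 and A2 are not needed.
\end{rem}

For the second hypothesis, $(Z,\mu)$ is arbitrary. Let $K(x,dy)$ be the image of $\gamma(z,x)\mu(dz)$ under $z\mapsto c(z,x)$, restricted to $y\ne0$. For $\eta\ge0$ we put
$$\psi_\eta(x,\xi)=\inf_v\int\Big(1-\re\big(e^{i\langle\xi,y\rangle}v(y)\big)\Big)K(x,dy).$$
The infimum is over all $v:\R^d\to\mathbb C$ with $v(0)=1$, $|v|\le1$ and Lipschitz constant at most $\eta|\xi|$. Thus $\psi_\eta$ is nonincreasing in $\eta$, and $\psi_0$ is the real part of the symbol of $-L$.

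\medskip
\textbf{Hypothesis M} (modulated Hartman--Wintner condition).
$$\kappa:=\lim_{\eta\downarrow0}\ \liminf_{|\xi|\to\infty}\ \inf_x\frac{\psi_\eta(x,\xi)}{\ln|\xi|}>0 .$$

\subsection{Main results and examples}
Everything rests on the following estimate, which is proved in Section 3.3.

\begin{prop}\label{est}
Assume H0, H1, and either R or M. Then $S(t,s)$ holds for all $t>0$ and $s<\kappa t$.
\end{prop}

\begin{theo}\label{main}
Assume H0, H1, and either R or M. Let $t>0$ and $0<s<\kappa t$.

\textbf{a)} The law of $X_t^x$ has a density $p_t(x,\cdot)$, bounded in the Besov space $B^s_{1,\infty}$ uniformly in $x$. More precisely,
$$\sup_x\|\Delta_kp_t(x,\cdot)\|_1\le C2^{-sk},\qquad\sup_x|Ee^{i\langle\xi,X_t^x\rangle}|\le C(1+|\xi|)^{-s}.$$

\textbf{b)} If $\kappa t>n+d$, then $p_t\in C_b^n(\R^d\times\R^d)$. In particular, if $\kappa=\infty$, then $p_t\in C_b^\infty(\R^d\times\R^d)$ for every $t>0$.

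\textbf{c)} For every $r\in\R$ and $f\in\W$, $\|P_tf\|_{\mathcal C^{r+s}}\le C_{r,s,t}\|f\|_{\mathcal C^r}$.
\end{theo}
\begin{pf}
a) The $k$-th block of the law of $X_t^x$ is $\pi_k(x,y)=E\,\omega_k(X_t^x-y)$. By Lemma \ref{prop}, $\pi_k(\cdot,y)\in\W$, so $\pi_k=\sum_j\pi^t_{j,k}$ pointwise. Hence $\|\pi_k(x,\cdot)\|_1\le C2^{-sk}$. The series $\sum_k\pi_k(x,\cdot)$ converges in $L^1$, and its sum is the density. Only the blocks with $2^k\asymp1+|\xi|$ contribute to the Fourier transform at $\xi$.

b) Choose $s>n+d$. The kernel $\pi^t_{j,k}$ has spectrum in $A_k$ in the variable $y$, and in $A_j$ in the variable $x$. Bernstein's inequalities, first in $y$ and then in $x$, give
$$\|\partial_x^\alpha\partial_y^\beta\pi^t_{j,k}\|_\infty\le C_M2^{j|\alpha|+k(|\beta|+d-s)-M|j-k|}.$$
This is summable in $(j,k)$ when $|\alpha|+|\beta|\le n<M$.

c) Write $f=\sum_k\Delta_k(\Delta_{k-1}+\Delta_k+\Delta_{k+1})f$, with $\Delta_{-1}=0$. For $M>|r+s|$,
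$$\|\Delta_jP_tf\|_\infty\le C\sum_k2^{-(r+s)k-M|j-k|}\|f\|_{\mathcal C^r}\le C2^{-(r+s)j}\|f\|_{\mathcal C^r}.$$
\end{pf}

\textbf{Example 1. The constants are optimal.} Take $Z=\R^d$, $g=0$, $\gamma=1$ and $\mu=h\,dz$. Here $h$ is smooth, positive and even, with $h(z)=b|z|^{1-d}$ for $|z|\ge1$. Let $c=c_0(z)$ be smooth and odd, zero for $|z|\le1/2$, and equal to $e^{-|z|}z/|z|$ for $|z|\ge1$. We may take $\uc(z)=|z|^{-1}e^{-|z|}1_{\{|z|\ge1\}}$. Then H0, H1 and R hold, and $2\theta=b|S^{d-1}|$ is an arbitrary positive number. Hypotheses 3.0--3.3 of [B.C] hold too, if the bounds on the derivatives of $c$ are read, as usual, up to constants depending on the order.

The process $Y=X^0$ is a symmetric L\'evy process. Its L\'evy measure is $b|y|^{-d}1_{\{|y|\le1/e\}}dy$ plus a finite measure, so its exponent is $2\theta\ln|\xi|+O(1)$ at infinity. Thus
$$Ee^{i\langle\xi,Y_t\rangle}\asymp(1+|\xi|)^{-2\theta t},$$
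and a) fails for $s>2\theta t$. Also, the density $q_t$ of $Y_t$ satisfies $\Delta_jq_t(0)\asymp2^{j(d-2\theta t)}$. If $q_t$ is $C^n$ near $0$, Taylor's formula gives $\Delta_jq_t(0)=o(2^{-jn})$, because $\omega_j$ is rapidly decreasing and all its moments vanish for $j\ge1$. Hence \emph{the density is $C^n$ if and only if $2\theta t>n+d$.}

\medskip
\textbf{Example 2. Polynomial decay.} In Example 1.ii) of [B.C], $\mu$ is Lebesgue measure, $\gamma$ is bounded below, and $\uc\asymp\oc\asymp(1+|z|)^{-p}$ with $p>d$. There the density is shown to be $C^n$ for $n<p/d-d-2$, and nothing is obtained if $p<d(d+3)$. Since $\theta=\infty$, Theorem \ref{main} gives a $C^\infty$ density for every $p>d$.

\medskip
\textbf{Example 3. Two ways to check Hypothesis M.} Let $v$ be as in the definition of $\psi_\eta$, and put $F(y)=1-\re(e^{i\langle\xi,y\rangle}v(y))\ge0$.

\textbf{i) Small jumps.} If $|y|\le1/|\xi|$ and $|\langle\xi,y\rangle|\ge4\eta|\xi||y|$, then
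$$|1-e^{i\langle\xi,y\rangle}v(y)|\ge|1-e^{i\langle\xi,y\rangle}|-\eta|\xi||y|\ge\tfrac12|\langle\xi,y\rangle| .$$
Since $1-\re\zeta\ge|1-\zeta|^2/2$ for $|\zeta|\le1$, we get $F(y)\ge\langle\xi,y\rangle^2/8$. With $\Sigma_\varepsilon(x)=\int_{|y|\le\varepsilon}yy^TK(x,dy)$ and $\varepsilon=1/|\xi|$, it follows that
$$8\psi_\eta(x,\xi)\ge\langle\Sigma_\varepsilon(x)\xi,\xi\rangle-16\eta^2|\xi|^2\tr\Sigma_\varepsilon(x).$$
So $\kappa=\infty$ if the eigenvalues of $\Sigma_\varepsilon(x)$ are uniformly comparable (which is automatic for $d=1$) and
$$\lim_{\varepsilon\to0}\ \inf_x\frac{\tr\Sigma_\varepsilon(x)}{\varepsilon^2\ln(1/\varepsilon)}=\infty .$$
This is Kallenberg's condition [K] for L\'evy processes. It is weaker than the power type lower bound of [P], and it allows $\mu$ to be purely atomic.

\textbf{ii) Overlap.} For $h=\pi\xi/|\xi|^2$ we have $F(y)+F(y+h)\ge2-\pi\eta$. Let $K_h(x,\cdot)$ be the minimum of the measures $K(x,\cdot)$ and $K(x,\cdot+h)$. Integrating against $K_h$ gives $2\int F\,dK\ge(2-\pi\eta)K_h(x,\R^d)$. Therefore
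$$\kappa\ge\liminf_{h\to0}\ \inf_x\frac{K_h(x,\R^d)}{\ln(1/|h|)} .$$
Such overlaps are used in [L.W] to obtain H\"older and Lipschitz bounds by coupling. In Example 1 the right side equals $b|S^{d-1}|$, so Theorem \ref{main} is also sharp under M.

\medskip
\textbf{Example 4. One cannot take $\eta=0$.} We construct coefficients with $d=1$, $g=0$ and $\gamma=1$ which satisfy H0, H1 and
\begin{equation}\label{HW}
\inf_x\psi_0(x,\xi)\ge C^{-1}(\ln|\xi|)^2\quad\text{for large }|\xi|,
\end{equation}
and for which no $X_t^x$ has a density. Let $I$ be the set of positive integers outside $\bigcup_{l\ge1}(4^l,4^l+2l]$. On $Z=(0,2)$ put
$$\mu=\sum_{i\in I}i^2\big(\delta_{2^{-i}}+\delta_{2\cdot2^{-i}}+\delta_{3\cdot2^{-i}}\big),\qquad c(z,x)=\Phi(\Phi^{-1}(x)+z)-x,$$
where $\Phi(y)=y+\frac12\sin y$. Then H0 holds with $\oc(z)=z$, and $1+\partial_xc\ge1/3$. We have $X_t^x=\Phi(\Phi^{-1}(x)+Y_t)$, where $Y$ is the driftless subordinator with L\'evy measure $\mu$. For $n=4^l$ and $\xi=2\pi2^n$,
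$$\int(1-\cos\xi z)\mu(dz)\le C\sum_{i>n+2l}i^24^{n-i}\le Cn^24^{-2l}=C .$$
By the Riemann--Lebesgue lemma, $Y_t$ has no density, and neither has $X_t^x$.

To prove (\ref{HW}), let $y=\Phi^{-1}(x)$ and $2^{n-1}<|\xi|\le2^n$, with $n$ large. If $n\in I$, take $k=1$. Otherwise choose $k\in\{2,3\}$ with $|\Phi^{(k)}(y)|\ge2^{-3/2}$. In both cases $i=\lceil n/k\rceil$ belongs to $I$. With $h=2^{-i}$ we have $1/8\le|\xi|h^k\le1$, and $1/4\le|\Phi^{(k)}|\le3/2$ on $[y,y+3h]$. By the mean value theorem, the $k$-th forward difference at $0$ of
$$j\mapsto\xi c(jh,x)=\xi\big(\Phi(y+jh)-\Phi(y)\big)$$
has modulus in $[1/32,3/2]$. Hence one of the numbers $\xi c(jh,x)$, $j=1,2,3$, is at distance at least $1/256$ from $2\pi\mathbb Z$. This gives $\psi_0(x,\xi)\ge C^{-1}i^2$, and (\ref{HW}) follows. In particular, the criterion stated in [S.W, Theorem 1.1(i)] cannot hold without a further assumption.

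\medskip
\textbf{Example 5. H1 cannot be dropped} (compare the remark after Proposition 2.2 of [F.2]). In Example 1, replace $c_0(z)$ by $c_0(z)-\chi(z)\chi(x)x$, where $\chi\in C_c^\infty(B(0,1/2))$ equals $1$ on $B(0,1/4)$. Then H0 and R still hold. Suppose that exactly one jump with $|z|<1/2$ occurs before $t$, say at time $t-s$, and that $|z|<1/4$ and $|Y_{t-s}|<1/4$. Then $X_t^0=Y_t-Y_{t-s}$.

The probabilities $P(|Y_r|<1/4)$, $r\le t$, are bounded below, as one sees by testing against a function supported in $B(0,1/4)$ with nonnegative Fourier transform. So the law of $X_t^0$ dominates a positive multiple of $\int_0^tq_s\,ds$. The Fourier transform of this function is positive and of order $1/\ln|\xi|$, hence not integrable. Therefore $X_t^0$ has no bounded density, however large $t$ is.

\subsection{Lower bounds for the dissipation}
We now prove Proposition \ref{est}. Under Hypothesis R we use the averaging operators
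$$T_Qf(x)=\frac1{|Q|}\int_Qf(\phi_z(x))dz .$$
Fix $0<\delta<1/3$. For $\lambda\ge1$ put
$$\ell=\lambda^{-\delta},\qquad\varepsilon=\lambda^{-1+3\delta}.$$
A closed cube $Q\subset\R^m$ of side $\ell$ is called \emph{good} if it contains a point $z_*$ with $\uc(z_*)\ge\varepsilon$. The next result is proved in Section 4.

\begin{prop}\label{avg}
Assume H0, H1 and R, and let $2\le p<\infty$. There is a function $e(\lambda)$, tending to $0$ as $\lambda\to\infty$, such that $\|T_Qu\|_p\le e(\lambda)\|u\|_p$ for every good cube $Q$ and every $u\in\W$ with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$.
\end{prop}

\begin{pf}\textbf{Proposition \ref{est}.}

\textbf{Under M.} Let $0<a<\kappa$. Choose $\eta\in(0,1/2]$ such that $\inf_x\psi_\eta(x,\xi)\ge a\ln|\xi|$ for large $|\xi|$. Let $u\in\W$ have spectrum in $B(\xi,\eta|\xi|)$ and $\|u\|_\infty=1$, and let $x$ be given by Lemma \ref{diss} ii). The function
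$$v(y)=e^{-i\langle\xi,y\rangle}u(x+y)/u(x)$$
satisfies $v(0)=1$ and $|v|\le1$, and it has spectrum in $B(0,\eta|\xi|)$. By the classical Bernstein inequality it is $\eta|\xi|$-Lipschitz. So $\D_\infty(u)\ge\psi_\eta(x,\xi)$, and Theorem \ref{crit} with $p=\infty$ gives $S(t,at)$.

\textbf{Under R.} Fix $p\in[2,\infty)$ and $\delta$. Let $u\in\W$ have spectrum in $B(\xi,|\xi|/2)$ and $\|u\|_p=1$, and put $\lambda=|\xi|$. Tile $\R^m$ by cubes of side $\ell$, and set $m_Q=|Q|\inf_Qw$. Since $H_p\ge0$, Lemma \ref{diss} i) and H\"older's inequality give
\begin{align*}
\D_p(u)+C&\ge\sum_{Q\text{ good}}\frac{m_Q}{|Q|}\int_Q\int_{\R^d}H_p(u,u\circ\phi_z)\,dx\,dz\\
&\ge\sum_{Q\text{ good}}m_Q\Big(1-\frac1p-\|T_Qu\|_p\Big).
\end{align*}
The good cubes cover $\{\uc\ge\varepsilon\}$. Since $\ln w$ is uniformly continuous, $m_Q\ge(1-o(1))\int_Qw$, uniformly in $Q$. Hence
$$\liminf_{\lambda\to\infty}\frac1{\ln\lambda}\sum_{Q\text{ good}}m_Q\ge2\theta(1-3\delta).$$
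By Proposition \ref{avg}, (\ref{log}) holds with $\eta=1/2$ and any $a<2\theta(1-3\delta)(1-1/p)$. Given $s<2\theta t$, we apply Theorem \ref{crit} with $\delta$ small and $p$ large.
\end{pf}

\section{Covariance matrix--Integration by parts--Averaging operators}
In this section we prove Proposition \ref{avg}. On a good cube, $\nabla_zc$ is known to be non degenerate at one point only, and the higher derivatives of $c$ may be much larger than $\varepsilon$. We deal with the first difficulty by composing several jumps, and with the second by polynomial approximation. Constants may depend on $\delta$ and on the coefficients, but not on $\lambda$, on $Q$, or on the points $x,z_i,z_i'$ below.

\subsection{Preliminary}
We use the inequality of Brudnyi and Ganzburg [B.G]: if $P$ is a real polynomial of degree at most $q$, and $A$ is a subset of positive measure of $\mathcal I=[0,1]^b$, then
$$\sup_{\mathcal I}|P|\le(4b/|A|)^q\sup_A|P| .$$

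\begin{lem}\label{poly}
Let $q\ge1$, and let $F\in C^{q+1}(\mathcal I)$ be real, with derivatives of order $q+1$ bounded by $\rho$. Then $|\nabla F|\le C(\sup|F|+\rho)$. If $\sup|F|=1$, then for every $\beta>0$
$$|\{|F|\le\beta\}|\le C(\beta+\rho)^{1/q}.$$
The constants depend only on $b$ and $q$.
\end{lem}
\begin{pf}
A Taylor polynomial $P$ of degree $q$ satisfies $\|F-P\|_{C^1}\le C\rho$. The first claim follows from the equivalence of norms on polynomials of degree at most $q$. For the second we may assume $C\rho\le1/2$. Then $\sup|P|\ge1/2$, while $|P|\le\beta+C\rho$ on $A=\{|F|\le\beta\}$, and the inequality above applies.
\end{pf}

\subsection{The covariance matrix}
Fix an integer $n$ with $\delta(n-1)\ge d$. Let $Q$ be good, $x\in\R^d$ and $z'_1,\dots,z'_n\in Q$. Define
$$G_0=x,\qquad G_i(z_1,\dots,z_i)=\phi_{z_i}\circ\phi_{z_i'}^{-1}(G_{i-1}),\qquad z_1,\dots,z_i\in Q .$$
The derivatives of each positive order of $G_1,\dots,G_n$ are uniformly bounded. Let $\nabla G_i$ be the $d\times mi$ Jacobian matrix and $\sigma_i=\nabla G_i\nabla G_i^T$. Let $\hat\sigma_i$ be the adjugate of $\sigma_i$, with $\hat\sigma_i=1$ if $d=1$. We set
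$$D_i=\max_{Q^i}\det\sigma_i,\qquad R_i=\max_{Q^i}\tr\hat\sigma_i .$$

\begin{lem}\label{cov}
For $\lambda$ large enough there is $k\le n$, which may depend on $Q$, $x$ and $(z_i')$, such that
$$D_k\ge\lambda^{-2d},\qquad\max_{Q^k}|\nabla G_k^T\hat\sigma_k|\le C\lambda^{1-2\delta}D_k .$$
\end{lem}
\begin{pf}
Put $\sigma_0=0$. The chain rule gives
$$\sigma_{i+1}=B\sigma_iB^T+(\nabla_zc\,\nabla_zc^T)\big(z_{i+1},\phi^{-1}_{z'_{i+1}}(G_i)\big),$$
where $B$ is the Jacobian matrix of $\phi_{z_{i+1}}\circ\phi_{z'_{i+1}}^{-1}$ at $G_i$. Both $B$ and $B^{-1}$ are bounded. For $z_{i+1}=z_*$ the last term is at least $\varepsilon^2I$, whatever $z_1,\dots,z_i$ are. This gives $D_i\ge\varepsilon^{2d}\ge\lambda^{-2d}$ for $i\ge1$, and $R_1\ge\lambda^{-2d+2}$. With the same choice of $z_{i+1}$,
$$\det\sigma_{i+1}\ge C^{-1}\det(\sigma_i+C^{-1}\varepsilon^2I)\ge C^{-2}\varepsilon^2\tr\hat\sigma_i .$$
Hence $R_i\le C\varepsilon^{-2}D_{i+1}$ for $1\le i<n$.

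If $R_{i+1}>\lambda^{2\delta}R_i$ for all $1\le i<n$, then $R_n\ge\lambda^2$. This is impossible for large $\lambda$, since $R_n\le C$. So for some $k\in\{2,\dots,n\}$,
$$R_k\le\lambda^{2\delta}R_{k-1}\le C\lambda^{2-4\delta}D_k .$$
Finally, the squared Hilbert--Schmidt norm of $\nabla G_k^T\hat\sigma_k$ is $\tr(\hat\sigma_k\sigma_k\hat\sigma_k)=\det\sigma_k\,\tr\hat\sigma_k\le D_kR_k$.
\end{pf}

\subsection{Integration by parts}
Fix an integer $q\ge1$ with $\delta(q+1)\ge2d+1$.

\begin{lem}\label{ipp}
Let $J\in C^1(Q^n)$ with $|J|+|\nabla J|\le1$. Let $u=\operatorname{div}U$, where $U$ is a $C^1$ vector field on $\R^d$, $|u|\le1$ and $|U|\le1/\lambda$. For large $\lambda$ and every $\beta\in(0,1)$,
$$\Big|\frac1{|Q|^n}\int_{Q^n}J\,u(G_n)\,dz_1\cdots dz_n\Big|\le C(\beta+\lambda^{-1})^{1/q}+C_\beta\lambda^{-\delta}.$$
\end{lem}
\begin{pf}
Take $k$ from Lemma \ref{cov} and freeze $z_{k+1},\dots,z_n$. Then $G_n=\Psi(G_k)$, where $\Psi$ is a diffeomorphism with $\nabla\Psi$, $(\nabla\Psi)^{-1}$ and $\nabla^2\Psi$ bounded. Parametrize $Q^k$ by $(z_1,\dots,z_k)=z^0+\ell\zeta$, with $\zeta\in\mathcal I=[0,1]^{mk}$. We still write $\nabla G_k$ for the Jacobian matrix in $z$, and we consider the functions of $\zeta$
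$$F=\frac{\det\sigma_k}{D_k},\qquad W=\frac{\nabla G_k^T\hat\sigma_k}{\lambda^{1-2\delta}D_k}.$$
We have $F\ge0$, $\sup F=1$ and $|W|\le C$. The $\zeta$-derivatives of order $q+1$ of $F$ and $W$ are at most $C\ell^{q+1}\lambda^{2d}\le C/\lambda$. By Lemma \ref{poly}, $F$ and $W$ are bounded in $C^1(\mathcal I)$, and
\begin{equation}\label{sub}
|\{F\le\beta\}|\le C(\beta+\lambda^{-1})^{1/q}.
\end{equation}
On $\{F>0\}$ put $V=F^{-1}W(\nabla\Psi(G_k))^{-1}$, with columns $V_1,\dots,V_d$. Since $\nabla_\zeta G_n=\ell\,\nabla\Psi(G_k)\nabla G_k$, we have $\nabla_\zeta G_n\,V=\lambda^{\delta-1}I$. Therefore
$$u(G_n)=\lambda^{1-\delta}\sum_{r=1}^dV_r\cdot\nabla_\zeta\big(U_r(G_n)\big).$$
Choose smooth functions $\rho_0,\rho_1$ with values in $[0,1]$, depending only on $\beta$ and $k$, as follows. The function $\rho_0$ has compact support in the interior of $\mathcal I$ and equals $1$ outside a set of measure $\beta$. The function $\rho_1$ vanishes on $(-\infty,\beta/2]$ and equals $1$ on $[\beta,\infty)$. Put $\rho=\rho_0\,\rho_1(F)$. The vector fields $\rho JV_r$ vanish near $\partial\mathcal I$ and have $C^1$ norm at most $C_\beta$. Integrating by parts,
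$$\Big|\int_{\mathcal I}\rho J\,u(G_n)d\zeta\Big|=\lambda^{1-\delta}\Big|\sum_r\int_{\mathcal I}U_r(G_n)\operatorname{div}_\zeta(\rho JV_r)d\zeta\Big|\le C_\beta\lambda^{-\delta}.$$
By (\ref{sub}), the integral of $(1-\rho)|J\,u(G_n)|$ is at most $C(\beta+\lambda^{-1})^{1/q}$. It remains to average over the frozen variables.
\end{pf}

\subsection{Bound for the averaging operators}
\begin{pf}\textbf{Proposition \ref{avg}.}
Write $T=T_Q$. The operators $T$ and $T^*$ are uniformly bounded on $L^1$ and on $L^\infty$. A change of variables gives
$$(T^*T)^nf(x)=\frac1{|Q|^{2n}}\int_{Q^n}\int_{Q^n}J\,f(G_n)\,dz\,dz',\qquad J=\prod_{i=1}^n\big|\det\nabla\phi_{z_i'}^{-1}(G_{i-1})\big|,$$
and $|J|+|\nabla_zJ|\le C$.

Choose $\chi\in C_c^\infty(\R^d\setminus\{0\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{1/2\le|\xi|\le2\}$. Put $\Pi=\chi(D/\lambda)$. For bounded $f$ we have $\Pi f=\operatorname{div}U$, where $U$ is obtained from $f$ by the multiplier $-i\xi|\xi|^{-2}\chi(\xi/\lambda)$. By scaling,
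$$\|\Pi f\|_\infty+\lambda\|U\|_\infty\le C\|f\|_\infty .$$
We apply Lemma \ref{ipp} for each $x$ and $z'$. Letting $\lambda\to\infty$ and then $\beta\to0$, we see that the norm of $(T^*T)^n\Pi$ on $L^\infty$ tends to zero, uniformly over good cubes. Its norm on $L^1$ is bounded. By the Riesz--Thorin theorem, its norm on $L^2$ tends to zero.

Let $\|f\|_2\le1$ and $u=\Pi f$, so that $\|u\|_2\le1$. The spectral theorem for the nonnegative operator $T^*T$ and H\"older's inequality give
$$\|Tu\|_2^2=\langle T^*Tu,u\rangle\le\langle(T^*T)^nu,u\rangle^{1/n}\le\|(T^*T)^n\Pi\|_{L^2\to L^2}^{1/n}.$$
So the norm of $T\Pi$ on $L^2$ tends to zero. Its norm on $L^\infty$ is bounded, and a second interpolation shows that its norm on $L^p$ tends to zero for $2\le p<\infty$, uniformly over good cubes. Since $\Pi u=u$ when $u$ has spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$, the proof is complete.
\end{pf}

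\section{References}
{\parindent0pt\parskip3pt

[B.Ca] V. Bally and L. Caramellino: Convergence and regularity of probability laws by using an interpolation method. Ann. Probab. 45, 1110--1159, 2017.

[B.C] V. Bally and E. Cl\'ement: Integration by parts formula and applications to equations with jumps. Probab. Theory Related Fields 151, 2011. We follow the numbering of arXiv:0911.3017.

[B.G.R] V. Bally, D. Goreac and V. Rabiet: Regularity and stability for the semigroup of jump diffusions with state-dependent intensity. arXiv:1707.02713.

[B.G.J] K. Bichteler, J.B. Gravereaux and J. Jacod: Malliavin calculus for processes with jumps. Gordon and Breach, 1987.

[B.G] Yu. Brudnyi and M. Ganzburg: On an extremal problem for polynomials in $n$ variables. Math. USSR Izv. 7, 1973.

[C.Z.Z] Z.-Q. Chen, X. Zhang and G. Zhao: Supercritical SDEs driven by multiplicative stable-like L\'evy processes. Trans. Amer. Math. Soc. 374, 2021.

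[C.N.S.W] M. Christ, A. Nagel, E.M. Stein and S. Wainger: Singular and maximal Radon transforms: analysis and geometry. Ann. of Math. 150, 1999.

[F.1] N. Fournier: Jumping SDEs: absolute continuity using monotonicity. Stochastic Process. Appl. 98, 317--330, 2002.

[F.2] N. Fournier: Smoothness of the law of some one-dimensional jumping S.D.E.s with non-constant rate of jump. Electron. J. Probab. 13, 135--156, 2008.

[H.W] P. Hartman and A. Wintner: On the infinitesimal generators of integral convolutions. Amer. J. Math. 64, 1942.

[H.Z] E. Hu and G. Zhao: Non-local operators with low singularity kernels: regularity estimates and martingale problem. arXiv:2304.14056.

[K] O. Kallenberg: Splitting at backward times in regenerative sets. Ann. Probab. 9, 1981.

[L.W] M. Liang and J. Wang: Spatial regularity of semigroups generated by L\'evy type operators. arXiv:1804.03781.

[L.Z] C. Ling and G. Zhao: Nonlocal elliptic equation in H\"older space and the martingale problem. arXiv:1907.00588.

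[P.L.Q.R] A. de Pablo, D. Lee, F. Quir\'os and J. Ruiz-Cases: Gradual smoothing: strong hypercontractivity and logarithmic Sobolev inequalities. arXiv:2602.19650.

[P] J. Picard: On the existence of smooth densities for jump processes. Probab. Theory Related Fields 105, 481--511, 1996.

[S.W] R.L. Schilling and J. Wang: Some theorems on Feller processes: transience, local times and ultracontractivity. arXiv:1108.3246.

[W.Z] H. Wang and Z. Zhang: A frequency localized maximum principle applied to the 2D quasi-geostrophic equation. Comm. Math. Phys. 301, 2011.
\par}

\end{document}
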